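\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wti}{\widetilde}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

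\begin{document}

\title[The spectra of Sturm--Liouville operators]{The Spectra of Singular Sturm--Liouville Operators: Donoghue Measures and the Gap Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sets that occur as spectra of self-adjoint realizations of
\[
\tau=\frac1{r(x)}\Big[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\Big],\qquad p,r>0 \text{ a.e.},\quad 1/p,\,q,\,r\in L^1_{loc}.
\]
A closed set $\Sigma\subseteq\bbR$ occurs if and only if $\{k\in\bbR\,|\,k^2\in\Sigma\}$ carries a nonzero finite measure whose Fourier transform vanishes on an interval. Every measure class with such a support contains the Donoghue measure of a half-line Sturm--Liouville operator. This classifies, up to unitary equivalence, the realizations with a limit circle endpoint and separated boundary conditions. We also characterize the Floquet discriminants of periodic $\tau$, and we show that the primes are the spectrum of a singular Sturm--Liouville operator, which answers a question of Zettl. The proofs rest on a new property of Krein strings: iterated Darboux transformations disperse the singular part of the mass distribution.
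\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $A$ be a self-adjoint extension of a densely defined, closed, symmetric operator $\dot A$ with deficiency indices $(1,1)$, and let $e$ be a unit vector in $\ker(\dot A^*-i)$. The Donoghue $m$-function of $A$ and its Donoghue measure $\Omega^{Do}_A$ are given by
\begin{equation}
M^{Do}_A(z)=z+(z^2+1)\big(e,(A-z)^{-1}e\big)=\int_\bbR\Big[\frac1{\lam-z}-\frac{\lam}{\lam^2+1}\Big]d\Omega^{Do}_A(\lam).
\end{equation}
If $\dot A$ has no self-adjoint part, then $A$ is unitarily equivalent to multiplication by $\lam$ in $L^2(\bbR;d\Omega_A^{Do})$, see \cite{Do65}, \cite{GNWZ19}. Gesztesy, Littlejohn, Nichols, Piorkowski, and Stanfill \cite{GLNPS} computed these functions, and their $2\times2$ analogs, for the realizations of
\begin{equation}\label{tau}
\tau=\frac1{r(x)}\Big[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\Big],\quad x\in(a,b),
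\end{equation}
with at least one limit circle endpoint, assuming only local integrability of $1/p,q,r$ (Hypothesis \ref{h}). Here we go in the opposite direction and ask which spectra, and which measure classes, arise from \eqref{tau}.

To state the answer, call a nonzero finite complex measure on $\bbR$ a \emph{gap measure} if its Fourier transform vanishes on some interval. Intervals $I_n=(a_n,a_{n+1}]$, $n\in\bbZ$, $a_0=0$, form a \emph{short partition} of $\bbR$ if $|I_n|\to\infty$ as $|n|\to\infty$ and $\sum_n|I_n|^2/(1+\dist(0,I_n)^2)<\infty$. For a finite subset $\Lambda$ of an interval $I$ put
\begin{equation}\label{energy}
E(\Lambda,I)=\#\Lambda\cdot\log|I|+\sum_{k,k'\in\Lambda,\ k\ne k'}\log\frac{|I|}{|k-k'|}.
\end{equation}

\begin{theorem}\label{main}
Let $\Sigma\subseteq\bbR$ be nonempty and closed, and let $X=\{k\in\bbR\,|\,k^2\in\Sigma\}$. The following items $(i)$--$(iv)$ are equivalent.\\[1mm]
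$(i)$ $\Sigma$ is the spectrum of a self-adjoint realization of some $\tau$ satisfying Hypothesis \ref{h}, with arbitrary endpoints and boundary conditions.\\[1mm]
$(ii)$ $X$ carries a gap measure.\\[1mm]
$(iii)$ There are $\alpha>0$, a short partition $\{I_n\}$, and finite sets $\Lambda_n\subset X\cap I_n$ with
\begin{equation}\label{metric}
\#\Lambda_n\ge\alpha|I_n|\ \text{ for all } n,\qquad\sum_{n\in\bbZ}\frac{E(\Lambda_n,I_n)}{1+\dist(0,I_n)^2}<\infty.
\end{equation}
$(iv)$ For every finite positive measure $\mu$ with support $\Sigma$ there is $\omega\in L^1_{loc}([0,\infty))$, $\omega>0$ a.e., such that the Donoghue measure of the Neumann realization of
\begin{equation}\label{tauomega}
\tau_\omega=-\frac{d}{dx}\frac1{\omega(x)}\frac{d}{dx}-\omega(x)\quad\text{in } L^2((0,\infty);dx)
\end{equation}
is equivalent to $\mu$. In other words, every self-adjoint operator with simple spectrum $\Sigma$ is unitarily equivalent to such a realization.
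\end{theorem}

No semiboundedness is assumed. The equivalence of $(ii)$ and $(iii)$ is Poltoratski's gap theorem \cite{Po12}. If $X$ is uniformly discrete, these conditions say that $X$ has positive interior Beurling--Malliavin density \cite{MP10}.

Realizations with a limit circle endpoint and separated boundary conditions have simple spectrum. So Theorem \ref{main} classifies them up to unitary equivalence: they are exactly the operators with simple spectrum that satisfy $(ii)$. In particular, the spectrum as a set is restricted, but the spectral type is not restricted at all.

Zettl \cite[p.~299, Problem IV]{Ze05} asked for a Sturm--Liouville problem whose spectrum is the set of primes. Mingarelli \cite{Mi11} showed that no regular problem will do. Theorem \ref{main} shows that a singular one exists (Example \ref{primes}).

Our method also applies to periodic coefficients, that is, to regular problems with coupled boundary conditions. The Floquet discriminant is half the trace of the monodromy matrix.

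\begin{theorem}\label{periodic}
A function $\Delta$ is the Floquet discriminant of a periodic $\tau$ satisfying Hypothesis \ref{h} on $\bbR$ if and only if, for some $\lam_0\in\bbR$, the function $F=\Delta(\dott+\lam_0)$ is real entire of genus zero, $F(0)=1$, all zeros of $F^2-1$ lie in $[0,\infty)$, and $\lim_{\ka\to\infty}\ka^{-1}\log F(-\ka^2)>0$.
\end{theorem}

This is the counterpart, for the full class \eqref{tau}, of the theorem of Marchenko and Ostrovskii \cite{MO75} on Hill's operator. In their parametrization $F(k^2)=\cos\Theta(k)$ by conformal maps onto combs (see \cite{EY12}), the only condition left on the comb is that $\Theta$ have a positive angular derivative at infinity.

It is classical that spectral measures can be prescribed freely on bounded intervals \cite{GL51}; see \cite{BK22} for prescribed spectra with point interactions. If the coefficients may degenerate, finite spectra are possible \cite{VZ07}, and the inverse theorems for strings \cite{KK74} and canonical systems \cite{dB68} accept every measure of admissible growth. The difficulty is to control the spectrum out to infinity while keeping $1/p$ and $r$ locally integrable and positive a.e. Krein \cite{Kr54} related the optical length of a string to approximation by exponentials, and Borichev and Sodin \cite{BS11} used the stability of this approximation problem to construct spectral measures of Schr\"odinger operators. From $(ii)$, Krein's theory gives a string whose mass has a nonzero absolutely continuous part. It does not exclude singular mass or a vanishing density. The closest earlier result that excludes both is due to Bessonov \cite{Be18}. It concerns sampling measures for Paley--Wiener spaces, whose supports have bounded gaps.

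The new ingredient is Theorem \ref{smooth}, which removes both defects by multiplying the spectral measure by a positive continuous function. The idea is as follows. A Darboux transformation at energy $-\ka^2$ preserves the measure class and displaces the string. One step displaces it, on average, by an optical length of at most $\cA/\ka$, where $\cA\le1$ is the fraction of the string on which both coefficients are positive. On the other hand, $\ka t$ steps displace it by at least $t-o(1)$. Hence $\cA$ is close to $1$ at some step, and Baire's theorem finishes the argument.

Section \ref{s2} lists the results we quote. Section \ref{s3} relates gap measures to optical length, and Section \ref{s4} carries out the argument just described. Theorems \ref{main} and \ref{periodic} are proved in Sections \ref{s5} and \ref{s6}, and Section \ref{s7} contains examples. We write $\|\dott\|_\rho$ for the norm in $L^2(\rho)$ and $|B|$ for the Lebesgue measure of a set $B$. Two measures are equivalent if they have the same null sets.

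\section{Some Background}\label{s2}

\begin{hypothesis}\label{h}
The functions $p,q,r$ are real-valued and measurable on $(a,b)\subseteq\bbR$, $p,r>0$ a.e., and $1/p,q,r\in L^1_{loc}((a,b))$.
\end{hypothesis}

A self-adjoint realization of $\tau$ is a self-adjoint extension of the minimal operator in $L^2((a,b);r\,dx)$, see \cite[Sect.~2]{GLNPS}. Suppose $\tau$ is regular at $a$ and in the limit point case at $b$. The Neumann realization is defined by $(pf')(a)=0$. Its Weyl function $m(z)$ is the value at $a$ of the square integrable solution of $\tau u=zu$ with $(pu')(a)=-1$. If $m(z)=\int(\lam-z)^{-1}d\rho(\lam)$, then this realization is unitarily equivalent to multiplication by $\lam$ in $L^2(\rho)$, where the deficiency subspace is spanned by $(\lam-i)^{-1}$. Its Donoghue measure is therefore a constant multiple of $\rho$.

We parametrize Krein strings by the sum of length and mass.

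\begin{definition}
A \emph{string} is a pair $S=(L,M)$ of nondecreasing functions on $[0,\infty)$ with $L(0)=M(0)=0$ and $L(y)+M(y)=y$. Its \emph{optical length} is
\[
\ell(y)=\int_0^y(L'M')^{1/2},\qquad\text{and}\quad y_t=\min\{y\,|\,\ell(y)=t\},\quad 0<t<\ell(\infty).
\]
We say that $S$ is of \emph{Sturm--Liouville type} if $L'M'>0$ a.e., and that $S$ has \emph{property} $(P)$ if $\ell(y)>0$ for all $y>0$.
\end{definition}

The string equation is the system
\begin{equation}\label{sys}
u'=L'v,\qquad v'=-zM'u.
\end{equation}
For a string of Sturm--Liouville type this is $\tau u=zu$ with $p=1/L'$, $q=0$, $r=M'$. Both \eqref{sys} and $\ell$ are invariant under absolutely continuous changes of the parameter. Let $(\varphi,\varphi^{[1]})(z,y)$ and $(\theta,\theta^{[1]})(z,y)$ be the solutions with initial values $(1,0)$ and $(0,1)$.

\begin{theorem}[Krein, Kasahara; see \cite{KK74}, \cite{Ka75}, \cite{Re18}]\label{K1}
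For strings with $M\not\equiv0$ the following items $(i)$--$(iii)$ hold.\\[1mm]
$(i)$ The Weyl function $m(z)=\lim_{y\to\infty}\theta(z,y)/\varphi(z,y)$ exists for $z\in\bbC\backslash[0,\infty)$, and $m\varphi-\theta\in L^2(dM)$. The map $S\mapsto m$ is a bijection onto the functions
\begin{equation}\label{stieltjes}
m(z)=c+\int_{[0,\infty)}\frac{d\rho(\lam)}{\lam-z},\qquad c\ge0,\quad\rho\ge0,\quad\int\frac{d\rho(\lam)}{1+\lam}<\infty.
\end{equation}
Here $c=\max\{y\,|\,M(y)=0\}$ and $M(\infty)=1/\rho(\{0\})$. If $L\not\equiv0$, interchanging $L$ and $M$ replaces $m$ by $m^*(z)=-1/(zm(z))$.\\[1mm]
$(ii)$ For $z<0$, a solution of \eqref{sys} with $v(0)=-1$ satisfies $u\ge0\ge v$ on $[0,\infty)$ if and only if $u(0)=m(z)$. Moreover, $m(z)\le L(\infty)$.\\[1mm]
$(iii)$ $S_k\to S$ locally uniformly if and only if $m_k\to m$ pointwise on $(-\infty,0)$.
\end{theorem}

Let $\cM$ be the set of nonzero measures $\rho$ as in \eqref{stieltjes}, and let $S[\rho]$ be the string with measure $\rho$ and $c=0$. Let $\cE_t$ consist of the entire functions
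\[
f(\lam)=\int_\bbR\phi(s)\cos(s\lam^{1/2})\,ds,\qquad\phi\in C_0^\infty((-t,t)).
\]
They decay rapidly on $[0,\infty)$ and have no common zero. Also $\lam\cE_t\subset\cE_t$ and $\cE_s\cE_t\subset\cE_{s+t}$.

\begin{theorem}[Krein \cite{Kr54}; see {\cite[Ch.~6]{DM76}}, {\cite[Sect.~2]{BD23}}]\label{K2}
Let $\rho\in\cM$ and $S=S[\rho]$. Then $\cE_t$ is dense in $L^2(\rho)$ if $t>\ell(\infty)$, and is not dense if $t<\ell(\infty)$. In the latter case its completion in the norm $\|\dott\|_\rho$ is the Hilbert space of entire functions with reproducing kernel $\int_0^{y_t}\varphi(z,y)\varphi(\overline{\zeta},y)\,dM(y)$. In particular, point evaluations are locally uniformly bounded, and
\begin{equation}\label{extremal}
M(y_t)=\sup\big\{|f(0)|^2\,\big|\,f\in\cE_t,\ \|f\|_\rho\le1\big\}.
\end{equation}
\end{theorem}

\begin{theorem}[Poltoratski {\cite[Theorem~2]{Po12}}]\label{Pol}
A closed set $X\subseteq\bbR$ carries a gap measure if and only if it satisfies item $(iii)$ of Theorem \ref{main}.
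\end{theorem}

It suffices to find $\Lambda_n$ as in \eqref{metric} for large $|n|$. One then merges finitely many intervals on each side of $0$ and decreases $\alpha$.

\section{Optical Length: Monotonicity and Gap Measures}\label{s3}

Put $w(y)=(1+y)^{-2}$ and define
\begin{equation}
d(S,\wti S)=\int_0^\infty|L'-\wti L'|\,w\,dy,\qquad\cA(S)=\int_{\{L'M'>0\}}w\,dy.
\end{equation}
The metric $d$ is complete, and $d$-convergence means convergence of $L'$ in $L^1_{loc}$. By Fatou's lemma, $\cA$ is lower semicontinuous with respect to $d$. One has $\cA(S)\le1$, with equality exactly for strings of Sturm--Liouville type.

\begin{lemma}\label{rigid}
Let $S_k\to S$ uniformly on $[0,Y]$. Then $\limsup_k\ell_k(Y)\le\ell(Y)$. If $\ell_k(Y)\to\ell(Y)$, then $L_k'\to L'$ in $L^1((0,Y))$.
\end{lemma}
\begin{proof}
The functions $V_k=(L_k'-M_k',2\ell_k')$ take values in the unit circle. A weak limit point in $L^2((0,Y))$ has the form $(L'-M',2g)$ and takes values in the closed unit disk. Hence $g\le\ell'$ a.e., which proves the first claim. If $\ell_k(Y)\to\ell(Y)$, then $g=\ell'$ a.e. The weak limit then has the same norm as the $V_k$, so the convergence is strong.
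\end{proof}

Thus $d(S_k,S)\to0$ if and only if $S_k\to S$ locally uniformly and $\ell_k\to\ell$ pointwise.

\begin{lemma}\label{mono}
Let $\rho\in\cM$.\\[1mm]
$(i)$ If $S[\rho]$ has property $(P)$, and $\wti\rho\in\cM$ satisfies $\wti\rho\ge\beta\rho$ for some $\beta>0$, then $S[\wti\rho\,]$ has property $(P)$.\\[1mm]
$(ii)$ If $\rho_k\in\cM$, $\rho_k\ge\rho$, and the Weyl functions of $S[\rho_k]$ converge pointwise to that of $S[\rho]$, then $d(S[\rho_k],S[\rho])\to0$.
\end{lemma}
\begin{proof}
Let $\wti\rho\ge\beta\rho$. Density of $\cE_t$ in $L^2(\wti\rho\,)$ implies density in $L^2(\rho)$, so $\wti\ell(\infty)\ge\ell(\infty)$ by Theorem \ref{K2}. By \eqref{extremal},
\begin{equation}\label{compare}
\wti M(\wti y_t)\le\beta^{-1}M(y_t),\qquad 0<t<\ell(\infty).
\end{equation}

$(i)$ Property $(P)$ means that $y_t\to0$ as $t\to0$. Then $\wti M(\wti y_t)\to0$. Since $\wti M(y)>0$ for $y>0$, this forces $\wti y_t\to0$.

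$(ii)$ The strings converge locally uniformly by Theorem \ref{K1}\,$(iii)$. Let $0<t<\ell(y)$. Then $M(y_t)<M(y)$, and \eqref{compare} with $\beta=1$ gives $M_k(y_{k,t})\le M(y_t)<M_k(y)$ for large $k$. Hence $\ell_k(y)\ge t$ for large $k$. So $\liminf_k\ell_k(y)\ge\ell(y)$, and Lemma \ref{rigid} applies.
\end{proof}

\begin{lemma}\label{gap}
Let $\Sigma$ and $X$ be as in Theorem \ref{main}.\\[1mm]
$(i)$ If $\rho\in\cM$ is supported in $\Sigma$ and $S[\rho]$ has $\ell(\infty)>0$, then $X$ carries a gap measure.\\[1mm]
$(ii)$ If $X$ carries a gap measure and $\mu$ is a finite positive measure with support $\Sigma$, then there is $\rho\in\cM$, equivalent to $\mu_0=\mu|_{(0,\infty)}$, such that $S[\rho]$ has property $(P)$.
\end{lemma}
\begin{proof}
$(i)$ Take $0<t<\ell(\infty)$ and $0\ne g\in L^2(\rho)$ with $\int fg\,d\rho=0$ for all $f\in\cE_t$. Choose $\chi\in\cE_{t/2}$ with $\chi g\neq0$ in $L^2(\rho)$. The finite measure $\nu=\chi g\rho$ annihilates $\cE_{t/2}$, so $\int\cos(s\lam^{1/2})\,d\nu(\lam)=0$ for $|s|<t/2$. The even measure on $X$ whose image under $k\mapsto k^2$ is $\nu$ is a gap measure.

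$(ii)$ \emph{Step 1: positive optical length.} Let $\nu$ be a gap measure on $X$. After multiplication by an exponential, its Fourier transform vanishes near $0$. The same is then true of its even and odd parts $\nu_e$, $\nu_o$. Since $\nu$ is not concentrated at $0$, for a suitable small $\eps$ one of the measures $(1-\cos\eps k)\nu_e$, $\sin(\eps k)\nu_o$ is nonzero. It is even, has no atom at $0$, and its Fourier transform vanishes near $0$. Its image under $k\mapsto k^2$ is a nonzero measure on $\Sigma\cap(0,\infty)$ that annihilates some $\cE_t$. Let $\rho_1$ be the total variation of this image. Then $\cE_t$ is not dense in $L^2(\rho_1)$, so $S[\rho_1]$ has $\ell_1(\infty)>0$.

\emph{Step 2: passing to a measure $\rho_2\ll\mu_0$.} (Compare \cite[Proposition~1]{Po12} and \cite{BS11}.) Fix $0<t<\ell_1(\infty)$. By Theorem \ref{K2} and Cauchy's estimates there are constants $C_j$, $j\in\bbN_0$, with
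\[
\big||f(\lam)|^2-|f(\lam')|^2\big|\le C_j|\lam-\lam'|\,\|f\|_{\rho_1}^2,\qquad f\in\cE_t,\quad\lam,\lam'\in[j-1,j+2].
\]
Choose $\eps_j\in(0,1]$ with $\sum_jC_j\eps_j\rho_1((j,j+1])\le1/4$, and split $(j,j+1]$ into finitely many intervals $I$ of length at most $\eps_j$. If $\rho_1(I)>0$, then the open $\eps_j$-neighborhood $I^*$ of $I$ has $\mu_0(I^*)>0$. Replace $\rho_1|_I$ by the multiple of $\mu_0|_{I^*}$ with the same mass. This gives a finite measure $\rho_2\ll\mu_0$ with $\|f\|_{\rho_2}^2\ge\frac12\|f\|_{\rho_1}^2$ on $\cE_t$.

Consequently $f(-1)=\int fg\,d\rho_2$ on $\cE_t$ for some nonzero $g\in L^2(\rho_2)$. For suitable $\chi\in\cE_{t/2}$, the function $(\lam+1)\chi g$ is a nonzero element of $L^2(\rho_2)$ that annihilates $\cE_{t/2}$. Hence $S=S[\rho_2]$ has positive optical length.

\emph{Step 3: property $(P)$.} Choose $y_0>0$ with $\ell'(y_0)>0$. Consider the strings $S_+(y)=S(y_0+y)-S(y_0)$ and $S_-(y)=S(y_0)-S(y_0-y)$, the latter continued with constant mass for $y>y_0$. Both have property $(P)$. With $\psi=m\varphi-\theta$, Theorem \ref{K1}\,$(ii)$ shows that their Weyl functions are $m_+=-\psi/\psi^{[1]}$ and $m_-=\varphi/\varphi^{[1]}$, evaluated at $y_0$. Put $G(z)=\varphi(z,y_0)\psi(z,y_0)$. The Wronskian identity gives $1/G=1/m_++1/m_-$, that is,
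\[
G^*=m_+^*+m_-^*.
\]
Property $(P)$ is invariant under interchanging $L$ and $M$, and it implies $c=0$. So $G^*$ is of the form \eqref{stieltjes} with $c=0$, and its measure dominates that of $m_+^*$. By Lemma \ref{mono}\,$(i)$ the string of $G^*$ has property $(P)$, and hence so does the string of $G$.

Since $G=\varphi^2m-\varphi\theta$, where $\varphi,\theta$ are real entire in $z$, the measure of $G$ is $\varphi(\lam,y_0)^2\rho_2$. By Lemma \ref{mono}\,$(i)$ again, $\rho=\varphi(\lam,y_0)^2\rho_2+\mu_0$ has the required properties.
\end{proof}

\section{Darboux Transformations: Removing the Singular Part}\label{s4}

Let $S$ be a string with $\ell(\infty)>0$, and let $\ka>0$. Denote by $y^*\in(0,\infty]$ the supremum of all $y$ such that neither $L$ nor $M$ is constant on $[y,\infty)$. For $y<y^*$ let $m_y$ be the Weyl function of $S(y+\dott)-S(y)$, and put
\begin{equation}
h(y)=\frac1{\ka\,m_y(-\ka^2)}\in(0,\infty),\qquad\Phi(y)=y+\frac{h(y)+h(y)^{-1}}{\ka}.
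\end{equation}
The \emph{$\ka$-transform} $\wti S$ of $S$ is defined by
\begin{equation}\label{transform}
\wti S(\Phi(y))=S(y)+\ka^{-1}\big(h(y)^{-1},h(y)\big),\qquad0\le y<y^*.
\end{equation}
On $[0,\Phi(0)]$ we join the origin to $\wti S(\Phi(0))$ by first increasing $\wti L$ alone and then $\wti M$ alone. This is the classical commutation method (cf.\ \cite{De78}) written for strings; on the spectral side it is a Geronimus transformation. The point of the next lemma is the inequality in item $(iii)$.

\begin{lemma}\label{darboux}
$(i)$ $\wti S$ is a string, $\wti\ell(\Phi(y))=\ell(y)$ for $y<y^*$, and $\wti\ell(\infty)=\ell(\infty)$.\\[1mm]
$(ii)$ If $m$ is given by \eqref{stieltjes}, then
\begin{equation}\label{geronimus}
\wti m(z)=m(-\ka^2)+\int_{[0,\infty)}\frac{\ka^2}{\lam+\ka^2}\,\frac{d\rho(\lam)}{\lam-z}.
\end{equation}
$(iii)$ One has $\wti\ell\le\ell$ and
\begin{equation}\label{flux}
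\int_0^\infty\big(\ell-\wti\ell\,\big)\,w\,dy\le\frac{\cA(S)+\cA(\wti S)}{2\ka}.
\end{equation}
\end{lemma}
\begin{proof}
$(i)$ For $z<0$ let $(u,v)$ solve \eqref{sys} with initial value $(m(z),-1)$. By Theorem \ref{K1}\,$(ii)$, $v<0$ and $u=-m_y(z)v$ on $[0,y^*)$. For $z=-\ka^2$ this gives $h=-v/(\ka u)$, and hence
\begin{equation}\label{riccati}
h'=\ka\,(h^2L'-M').
\end{equation}
Differentiating \eqref{transform}, we find
\begin{equation}\label{newdens}
(\wti L\circ\Phi)'=h^{-2}M',\qquad(\wti M\circ\Phi)'=h^2L',\qquad\Phi'=h^{-2}M'+h^2L'.
\end{equation}
Thus $\Phi$ is increasing and locally bi-Lipschitz.

We claim that $\Phi(y)\to\infty$ as $y\uparrow y^*$. This is clear if $y^*=\infty$. If $L$ is constant on $[y^*,\infty)$, then $m_y(-\ka^2)\le L(y^*)-L(y)\to0$, so $h\to\infty$. If $M$ is constant there, then $h\to0$ by interchanging $L$ and $M$. Item $(i)$ now follows from \eqref{newdens}, since $d\ell$ is carried by $[0,y^*)$.

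$(ii)$ Let $-\ka^2<z<0$. By \eqref{riccati} and \eqref{newdens}, the functions
\begin{equation}\label{gauge}
\begin{pmatrix}\wti u\\ \wti v\end{pmatrix}(\Phi(y))=
\begin{pmatrix}1&1/(\ka h(y))\\-zh(y)/\ka&1\end{pmatrix}
\begin{pmatrix}u\\v\end{pmatrix}(y)
\end{equation}
solve the system \eqref{sys} for $\wti S$ on $[\Phi(0),\infty)$. By \eqref{stieltjes}, $m_y(z)\ge m_y(-\ka^2)$ and $|z|\,m_y(z)\le\ka^2m_y(-\ka^2)$. Therefore
\[
\wti u=-v\,\big[m_y(z)-m_y(-\ka^2)\big]\ge0,\qquad
\wti v=v\,\Big[1+\frac{z\,m_y(z)}{\ka^2m_y(-\ka^2)}\Big]\le0.
\]
Continuing this solution backward over the two initial segments preserves these signs and gives
\[
\wti v(0)=-(1+z\ka^{-2}),\qquad\wti u(0)=m(z)+z\ka^{-2}m(-\ka^2).
\]
By Theorem \ref{K1}\,$(ii)$, $\wti m(z)=[\ka^2m(z)+zm(-\ka^2)]/(\ka^2+z)$. This is \eqref{geronimus}, and it extends to all $z$ by analyticity.

$(iii)$ By $(i)$, $\ell(Y)-\wti\ell(Y)$ is the $d\ell$-measure of $\{y<y^*\,|\,y\le Y<\Phi(y)\}$. Moreover,
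\[
\int_y^{\Phi(y)}w(Y)\,dY=\frac{\Phi(y)-y}{(1+y)(1+\Phi(y))}=\frac{h(y)+h(y)^{-1}}{\ka}\,\big[w(y)\,w(\Phi(y))\big]^{1/2}.
\]
The Cauchy--Schwarz inequality and $L'+M'=1$ give
\[
(h+h^{-1})(L'M')^{1/2}=(M')^{1/2}(h^2L')^{1/2}+(L')^{1/2}(h^{-2}M')^{1/2}\le(\Phi')^{1/2}.
\]
Let $B=\{y<y^*\,|\,L'M'>0\}$. By Tonelli's theorem,
\[
\int_0^\infty(\ell-\wti\ell\,)\,w\,dY\le\frac1\ka\int_B\big[w\cdot(w\circ\Phi)\,\Phi'\big]^{1/2}dy
\le\frac1{2\ka}\int_B\big[w+(w\circ\Phi)\,\Phi'\big]dy.
\]
By \eqref{newdens}, the last integral equals $\cA(S)+\cA(\wti S)$.
\end{proof}

\begin{proposition}\label{disperse}
Let $S=S[\rho]$ have property $(P)$. There are $\ka_i\to\infty$ and $n_i\in\bbN_0$, $n_i\le\ka_i$, such that the $n_i$-fold $\ka_i$-transforms $S^{(i)}$ of $S$ satisfy
\[
d(S^{(i)},S)\to0,\qquad\cA(S^{(i)})\to1.
\]
The Weyl function of $S^{(i)}$ has measure $(1+\lam/\ka_i^2)^{-n_i}\rho$, and its constant term tends to $0$.
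\end{proposition}
\begin{proof}
Fix $t\in(0,1]$. For $\ka>0$ put $N=\lfloor\ka t\rfloor$, and let $S_n$ be the $n$-fold $\ka$-transform of $S$. By \eqref{geronimus},
\begin{equation}\label{mn}
m_n(z)=c_n+\int\frac{(1+\lam/\ka^2)^{-n}}{\lam-z}\,d\rho(\lam),\qquad
c_n\le\int\min\Big\{\frac n{\ka^2},\frac1\lam\Big\}\,d\rho(\lam).
\end{equation}
By dominated convergence, $c_n\to0$ and $m_n(z)\to m(z)$ as $\ka\to\infty$, uniformly in $n\le N$. By Theorem \ref{K1}\,$(iii)$, for every $Y$,
\begin{equation}\label{close}
\eps_\ka(Y):=\max_{n\le N}\max_{y\le Y}|L_n(y)-L(y)|\to0\quad\text{as }\ka\to\infty.
\end{equation}

We claim that for every $Y$,
\begin{equation}\label{speed}
\limsup_{\ka\to\infty}\ell_N(Y)\le\max\{\ell(Y)-t,0\}.
\end{equation}
Follow the origin through the transformations. That is, let $\Phi_n$ be the map $\Phi$ of $S_n$, and put $\sigma_0=0$, $\sigma_{n+1}=\Phi_n(\sigma_n)$, and $P_n=S_n(\sigma_n)$. Then $\ell_n(\sigma_n)=0$, so $\sigma_n$ lies in the domain of $\Phi_n$. If $\sigma_N>Y$, then $\ell_N(Y)=0$. It therefore suffices to consider those $\ka$ for which $\sigma_N\le Y$.

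Let $S^\sharp$ be the string that follows the polygon $P_0P_1\dots P_N$ on $[0,\sigma_N]$ and equals $S_N$ afterward. By \eqref{transform}, the two components of $P_{n+1}-P_n$ have product $\ka^{-2}$. So every edge has optical length $1/\ka$, and
\[
\ell^\sharp(Y)=N/\ka+\ell_N(Y).
\]
At the points $\sigma_n$, and on $[\sigma_N,Y]$, the components of $S^\sharp$ and $S$ differ by at most $\eps_\ka(Y)$. On $[\sigma_n,\sigma_{n+1}]$ one component of $S^\sharp$ increases by at most $1/\ka$. The same component of $S$ is monotone, so the two differ by at most $1/\ka+\eps_\ka(Y)$ on this interval. The other components differ by the same amount, since the sum of the components is $y$. Hence $S^\sharp\to S$ uniformly on $[0,Y]$, and Lemma \ref{rigid} gives \eqref{speed}.

Summing \eqref{flux}, we obtain for $n\le N$,
\begin{equation}\label{sumflux}
0\le\int_0^\infty(\ell-\ell_n)\,w\,dy\le t\max_{j\le N}\cA(S_j)\le t.
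\end{equation}
Take $n=N$ and use \eqref{speed} and Fatou's lemma. This yields
\[
\liminf_{\ka\to\infty}\max_{j\le N}\cA(S_j)\ge\int_0^\infty\min\{\ell(y)/t,1\}\,w(y)\,dy.
\]
By property $(P)$, the right-hand side tends to $1$ as $t\to0$.

Now let $t=1/i$. Choose $\ka_i\ge i$ so large that $\eps_{\ka_i}(i)<1/i$ and $\max_j\cA(S_j)$ exceeds the last integral minus $1/i$. Let $n_i$ be the maximizing index. Then $\cA(S^{(i)})\to1$ and $S^{(i)}\to S$ locally uniformly. The functions $\ell-\ell^{(i)}$ are nonnegative and $1$-Lipschitz, so \eqref{sumflux} shows that they tend to $0$ pointwise. By Lemma \ref{rigid}, $d(S^{(i)},S)\to0$. The last assertion follows from \eqref{mn}.
\end{proof}

\begin{theorem}\label{smooth}
Let $S[\rho]$ have property $(P)$, and let $\eps>0$. There is a continuous function $g:[0,\infty)\to(0,1]$, with $g>1-\eps$ on $[0,1/\eps]$, such that $S[g\rho]$ is of Sturm--Liouville type and $d(S[g\rho],S[\rho])<\eps$.
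\end{theorem}
\begin{proof}
Let $\cG$ be the set of continuous functions $g:[0,\infty)\to(0,1]$, with the metric
\[
D(g,\wti g)=d(S[g\rho],S[\wti g\rho])+\sum_{j\in\bbN}2^{-j}\min\Big\{1,\max_{[0,j]}|\log(g/\wti g)|\Big\}.
\]
This metric is complete. Indeed, a Cauchy sequence $g_k$ converges locally uniformly to some $g\in\cG$, and $S[g_k\rho]$ converges with respect to $d$. The limit is $S[g\rho]$ by dominated convergence and Theorem \ref{K1}\,$(iii)$.

The sets $U_j=\{g\in\cG\,|\,\cA(S[g\rho])>1-1/j\}$ are open, because $\cA$ is lower semicontinuous. We show that they are dense. Given $g\in\cG$, put $g_\delta=(1-\delta)g+\delta$ for $0<\delta<1$. Then $g_\delta\ge g$ and $g_\delta\ge\delta$. By Lemma \ref{mono}, $D(g_\delta,g)\to0$ as $\delta\to0$, and $S[g_\delta\rho]$ has property $(P)$.

Apply Proposition \ref{disperse} to $S[g_\delta\rho]$, and put $g^{(i)}=(1+\lam/\ka_i^2)^{-n_i}g_\delta\in\cG$. The string $S[g^{(i)}\rho]$ arises from $S^{(i)}$ by deleting the initial massless interval, whose length tends to $0$. This does not decrease $\cA$. It also preserves $d$-convergence, since translations are continuous in $L^1_{loc}$. Hence $D(g^{(i)},g_\delta)\to0$, and $g^{(i)}\in U_j$ for large $i$.

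By Baire's theorem, $\bigcap_jU_j$ contains functions arbitrarily close to the constant $1$.
\end{proof}

\section{Donoghue Measures: Proof of Theorem \ref{main}}\label{s5}

Strings only produce spectra that are bounded from below. To remove this restriction we pass to the normal form \eqref{tauomega}, which does not depend on a lower bound. The expression $\tau_\omega$ is regular at $0$. It is in the limit point case at $\infty$, since $\cos\big(\int_0^x\omega\big)$ and $\sin\big(\int_0^x\omega\big)$ solve $\tau_\omega u=0$ and are not both square integrable.

For $j\in\bbN_0$ and a measure $\rho$ concentrated on $(-j,\infty)$, let $S_j[\rho]$ be the string of the translate of $\rho$ by $j$, provided this translate lies in $\cM$. Let $\cR_j$ be the set of those $\rho$ for which $S_j[\rho]$ is of Sturm--Liouville type.

\begin{lemma}\label{normal}
One has $\cR_j\subset\cR_{j+1}$. To each $\rho\in\bigcup_j\cR_j$ one can assign a function $\omega\in L^1_{loc}([0,\infty))$, $\omega>0$ a.e., with the following properties.\\[1mm]
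$(i)$ The Neumann realization of $\tau_\omega$ has the Weyl function $\int(\lam-z)^{-1}d\rho(\lam)$.\\[1mm]
$(ii)$ If $\rho_k,\rho\in\cR_j$ and $d(S_j[\rho_k],S_j[\rho])\to0$, then $\omega_k\to\omega$ in $L^1_{loc}([0,\infty))$.
\end{lemma}
\begin{proof}
Let $S=S_j[\rho]$. The translated measure has no atom at $0$, so $M(\infty)=\infty$. Write $\varphi(j,y)+i\theta(j,y)=R(y)e^{i\vartheta(y)}$, with $R>0$ and $\vartheta$ continuous, $\vartheta(0)=0$. Put $x(y)=\int_0^yR^2dM$. The Wronskian identity gives $d\vartheta=R^{-2}dL$.

If $x(\infty)$ were finite, Weyl's alternative would put the constant solution in $L^2(dM)$, which is impossible. So $x$ is a homeomorphism of $[0,\infty)$, locally absolutely continuous in both directions. We define $\omega=d\vartheta/dx$.

Let $u$ solve \eqref{sys} with spectral parameter $z+j$, and put $U=u/R$. The function $R$ satisfies $d(dR/dL)=-jR\,dM+R^{-3}dL$. It follows that
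\[
d\big(R^2\,dU/dL\big)=-zU\,dx-U\,d\vartheta,\qquad R^2\,dU/dL=\omega^{-1}dU/dx.
\]
That is, $\tau_\omega U=zU$. The initial data of $(U,\omega^{-1}dU/dx)$ and $(u,v)$ agree, and $\int|U|^2dx=\int|u|^2dM$. This proves $(i)$.

To pass from $j$ to $j+1$, let $u_0=\varphi(-1,\dott)\ge1$, and substitute $\wti u=u/u_0$, $d\wti L=u_0^{-2}dL$, $d\wti M=u_0^2\,dM$. This raises the spectral parameter by $1$ and preserves the initial data and the quotient $\theta/\varphi$. Also $\wti M(\infty)=\infty$. The new string is therefore $S_{j+1}[\rho]$, and it is of Sturm--Liouville type. Since $\wti R=R/u_0$, the functions $\vartheta$ and $x$ are unchanged. So $\omega$ does not depend on $j$.

In the situation of $(ii)$, the functions $x_k,\vartheta_k,\ell_k$ converge to $x,\vartheta,\ell$ locally uniformly in $y$. Hence the inverses of $x_k$ converge locally uniformly to the inverse of $x$. Now $\int_0^{x(y)}\omega=\vartheta(y)$ and $\int_0^{x(y)}\omega^{1/2}=\ell(y)$. Therefore $\int_0^s\omega_k\to\int_0^s\omega$ and $\int_0^s\omega_k^{1/2}\to\int_0^s\omega^{1/2}$ for all $s$. Thus $\omega_k^{1/2}\to\omega^{1/2}$ weakly in each $L^2((0,s))$, with convergence of the norms. This proves $(ii)$.
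\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Items $(ii)$ and $(iii)$ are equivalent by Theorem \ref{Pol}. Item $(iv)$ implies $(i)$, because $\Sigma$ is the support of some finite measure.

\smallskip
$(ii)\Rightarrow(iv)$. Put $\mu_j=\mu|_{(-j,-j+1]}$ for $j\in\bbN$. By Lemma \ref{gap}\,$(ii)$ and Theorem \ref{smooth} there is $\rho_0\in\cR_0$ equivalent to $\mu|_{(0,\infty)}$. We construct $\rho_j\in\cR_j$ inductively. Let $\omega_j$ be the function assigned to $\rho_j$, and choose $\eta_j\in(0,1]$ with
\[
\big|\{x\le j+1\,|\,\omega_j(x)<\eta_j\}\big|<2^{-j}.
\]

Suppose $\rho_{j-1}\in\cR_{j-1}\subset\cR_j$ is given. By Lemma \ref{mono}, the strings $S_j[\rho_{j-1}+\delta\mu_j]$ have property $(P)$ and converge in the metric $d$ to $S_j[\rho_{j-1}]$ as $\delta\to0$. Theorem \ref{smooth} and Lemma \ref{normal}\,$(ii)$ therefore provide $\delta_j\in(0,1]$ and a continuous function $g_j:[-j,\infty)\to(0,1]$ such that
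\begin{gather*}
\rho_j=g_j\,(\rho_{j-1}+\delta_j\mu_j)\in\cR_j,\qquad g_j>1-2^{-j}\ \text{ on }[-j,j],\\
\|\omega_j-\omega_{j-1}\|_{L^1((0,j))}\le4^{-j}\min_{i<j}\eta_i.
\end{gather*}

The functions $\omega_j$ converge in $L^1_{loc}([0,\infty))$ to some $\omega$, and $\|\omega-\omega_j\|_{L^1((0,j+1))}\le4^{-j}\eta_j$. Hence $|\{x\le j+1\,|\,\omega(x)=0\}|\le2^{-j}+4^{-j}$ for every $j$, so $\omega>0$ a.e.

The densities of $\rho_j$ with respect to $\rho_0+\sum_{i\in\bbN}\mu_i$ are bounded by $1$ and converge pointwise. The limit measure is
\[
\rho_\infty=\Big(\prod_{i\ge1}g_i\Big)\rho_0+\sum_{j\ge1}\delta_j\Big(\prod_{i\ge j}g_i\Big)\mu_j.
\]
All the products are strictly positive, so $\rho_\infty$ is equivalent to $\mu$. By dominated convergence, the Weyl functions of $\tau_{\omega_j}$ converge to $m_\infty(z)=\int(\lam-z)^{-1}d\rho_\infty(\lam)$.

For fixed $x$ and nonreal $z$, the Weyl disks of $\tau_{\omega_j}$ converge to that of $\tau_\omega$. So $m_\infty(z)$ lies in every Weyl disk of $\tau_\omega$. Since $\tau_\omega$ is in the limit point case at $\infty$, $m_\infty$ is its Weyl function. The Donoghue measure of its Neumann realization is a multiple of $\rho_\infty$, which proves $(iv)$.

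\smallskip
$(i)\Rightarrow(iii)$. Let $T$ be a self-adjoint realization with spectrum $\Sigma$. Choose $[a_1,b_1]\subset(a,b)$ on which $\tau u=0$ has a positive solution $u_0$. Define a string by $dL=dx/(pu_0^2)$ and $dM=ru_0^2\,dx$ on $[a_1,b_1]$, continued with constant $L$. Its optical length is $\int_{a_1}^{b_1}(r/p)^{1/2}dx>0$. Its measure is carried by the eigenvalues $\nu_j>0$ of $\tau$ on $[a_1,b_1]$ with the boundary conditions $(p(f/u_0)')(a_1)=0=f(b_1)$. By Lemma \ref{gap}\,$(i)$ and Theorem \ref{Pol}, there are a short partition $\{I_n\}$ and sets $\Lambda_n\subset I_n\cap\{\pm\nu_j^{1/2}\}_j$ that satisfy \eqref{metric}.

Every compact interval $J$ containing three of the $\nu_j$ meets $\Sigma$. Indeed, some nontrivial combination $f$ of the three eigenfunctions has $f=pf'=0$ at $a_1$ and at $b_1$, since this imposes only two further linear conditions. Extended by zero, $f$ lies in the domain of $T$. If $\lam_*$ is the midpoint of $J$, then $\|(T-\lam_*)f\|\le\frac12|J|\,\|f\|$, so $\dist(\lam_*,\Sigma)\le\frac12|J|$.

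Write $\Lambda_n=\{k_1<k_2<\cdots\}$. These points all have the same sign. So we can choose $k'_l\in X\cap[k_{3l-2},k_{3l}]$ for $1\le l\le\lfloor\#\Lambda_n/3\rfloor$. Let $\Lambda_n'$ be the set of these points. Then $\#\Lambda_n'\ge\alpha|I_n|/4$ for large $|n|$. For $l<l'$ one has $k'_{l'}-k'_l\ge k_{3l'-2}-k_{3l}$, and different pairs $(l,l')$ give different pairs of points of $\Lambda_n$. All terms in \eqref{energy} are nonnegative once $|I_n|\ge1$, so $E(\Lambda_n',I_n)\le E(\Lambda_n,I_n)$ for large $|n|$. This proves $(iii)$.
\end{proof}

\section{Floquet Discriminants: Proof of Theorem \ref{periodic}}\label{s6}

A string is $\Pi$-periodic if $L'$ is. Its discriminant is $F(z)=[\varphi(z,\Pi)+\theta^{[1]}(z,\Pi)]/2$. We use the following theorem of Krein \cite{Kr53}. A nonconstant function $F$ is the discriminant of a periodic string if and only if it is real entire of genus zero, $F(0)=1$, and all zeros of $F^2-1$ lie in $[0,\infty)$. By Krein's formula for the exponential type (see \cite{KK74}, \cite{Re18}), one then has $\ka^{-1}\log F(-\ka^2)\to\ell(\Pi)$ as $\ka\to\infty$.

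\begin{proof}[Proof of Theorem \ref{periodic}]
Let $\tau$ be periodic, with lowest periodic eigenvalue $\lam_0$ and positive periodic eigenfunction $u_0$. Then $dL=dx/(pu_0^2)$, $dM=ru_0^2\,dx$ defines a periodic string with discriminant $\Delta(\dott+\lam_0)$ and positive optical length. So the conditions are necessary.

Conversely, let $F$ satisfy the conditions. By Krein's theorem, for some $\Pi$ the set $\cP$ of $\Pi$-periodic strings with discriminant $F$ is nonempty. All its members have the same optical length $\ell(\Pi)>0$. With the $L^1((0,\Pi))$-distance between the functions $L'$, the set $\cP$ is a complete metric space, and the shifts $S\mapsto S(y_0+\dott)-S(y_0)$ act on it isometrically. The quantity
\[
Z(S)=|\{y\in(0,\Pi)\,|\,L'M'=0\}|
\]
is shift invariant and upper semicontinuous. We show that each $S\in\cP$ is a limit of strings in $\cP$ along which $Z\to0$. After a shift we may assume that $S$ has property $(P)$.

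Suppose a string is $\Pi$-periodic on $[\sigma,\infty)$. Then $h$ is $\Pi$-periodic there, and $\Phi(y+\Pi)=\Phi(y)+\Pi$. So its $\ka$-transform is $\Pi$-periodic on $[\Phi(\sigma),\infty)$. The monodromy matrices are conjugate by the matrix in \eqref{gauge}, which is invertible for $z\ne-\ka^2$. Hence the discriminant is unchanged.

It follows that each string $S^{(i)}$ of Proposition \ref{disperse} is $\Pi$-periodic, with discriminant $F$, to the right of a point at which $\ell^{(i)}$ vanishes. For large $i$ this point is smaller than $\Pi$, because $\ell^{(i)}(\Pi)\to\ell(\Pi)>0$. The strings $S^{(i)}(\Pi+\dott)-S^{(i)}(\Pi)$ then belong to $\cP$ and converge to $S$. Along them $Z\to0$, since $\cA(S^{(i)})\to1$.

The open sets $\{Z<1/j\}$ are thus dense in $\cP$. By Baire's theorem, $\cP$ contains a string of Sturm--Liouville type. The coefficients $p=1/L'$, $r=M'$, $q=\lam_0r$, extended periodically to $\bbR$, have the discriminant $\Delta$.
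\end{proof}

\section{An Example: The Primes}\label{s7}

\begin{example}\label{primes}
Let $\Sigma\subset\bbZ$ contain at least $n$ points of $(n^4,(n+1)^4)$ for all large $n$. Then $\Sigma$ is the spectrum of the Neumann realization of some $\tau_\omega$, and all its eigenvalues are simple. In particular, this holds for the set of primes.
\end{example}
\begin{proof}
Use the short partition with endpoints $\pm n^2$. For large $n$, let $\Lambda_n\subset I_n=(n^2,(n+1)^2]$ consist of the square roots of $n$ such points, and proceed symmetrically on the negative axis. Distinct points of $\Lambda_n$ are at least $1/(2(n+1)^2)$ apart. So $E(\Lambda_n,I_n)=O(n^2\log n)$, whereas $\dist(0,I_n)^2=n^4$. Hence \eqref{metric} holds, and Theorem \ref{main} applies.

By Ingham's theorem \cite{In37}, the number of primes in $(s,s+s^{\gamma}]$ is asymptotic to $s^\gamma/\log s$ for fixed $\gamma\in(5/8,1)$. Taking $\gamma=3/4$ and $s=n^4$ shows that the primes satisfy the assumption.
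\end{proof}

\begin{remark}
$(i)$ Suppose $p$ and $r$ are positive and $C^2$ on some compact subinterval. Then the eigenvalues in the proof of $(i)\Rightarrow(iii)$ satisfy $\nu_{j+1}^{1/2}-\nu_j^{1/2}=O(1)$, so $X$ has bounded gaps. Theorem \ref{main} allows unbounded gaps: for instance, one may remove the intervals $\pm(n^2,n^2+n)$, $n\in\bbN$, from $\bbR$. Rough coefficients are therefore unavoidable in general. For the primes, bounded gaps in $X$ would mean that the gap following a prime $s$ is $O(s^{1/2})$. This is not known even under the Riemann hypothesis.\\[1mm]
$(ii)$ Theorem \ref{main} describes the equivalence classes of Donoghue measures, not the individual measures, and the coefficient $\omega$ it provides is not explicit. We do not determine which spectra occur with two regular endpoints and separated boundary conditions. \hfill$\diamond$
\end{remark}

\end{document}
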